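# Quadratically Regularized Optimal Transport: Sharp Error Estimates Uniform in the Regularization Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quadratically regularized optimal transport for a general smooth cost, with Pearson marginal penalties or exact marginal constraints, discretized by piecewise constants on arbitrary partitions of mesh size $h$. We assume that the unregularized problem has a smooth nondegenerate solution, and we put $\ell=\varepsilon^{1/(d+2)}$. In the maximum norm, the regularized potentials lie within $O(\ell^2)$ of the unregularized ones, and the discrete potentials lie within $O(h^2/(h+\ell))$ of the cell averages of the regularized ones. No interface condition is imposed, and the constants are independent of $\varepsilon$, the partitions, and the penalty weight. In one dimension, the total bound is attained for all small $\varepsilon$ and $h$. Regularization therefore improves the accuracy of discretized transport: the linear program is in general only first-order accurate, whereas $\ell\asymp h^{2/3}$ gives order $4/3$. In this regime, a continuation method needs $O(\log^2(1/\varepsilon))$ sparse linear solves, independently of the mesh.

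## 1. Introduction

Optimal transport between densities is usually computed by discretizing the densities and regularizing the resulting linear program. Quadratic regularization keeps the plan sparse [13, 19]. Combined with Pearson marginal penalties, it also compares measures of different mass.

Phung and Tran [15] analyzed this scheme for a fixed regularization parameter $\varepsilon$. Under a condition on the *active interface*, the boundary of the support of the plan, they proved supercloseness of the discrete potentials and mesh-independent convergence of a semismooth Newton method. Their constants deteriorate as $\varepsilon\downarrow0$, and they leave open both this limit and the balanced problem. To approximate an actual transport problem, however, $\varepsilon$ has to decrease with the mesh size. We determine how the two errors interact and how $\varepsilon$ should be tied to the mesh.

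### 1.1. The model

Let $X,Y\subset\mathbb R^d$ be bounded connected Lipschitz domains with reference measures $\alpha,\beta$. We use the same letters for their densities. The functions $\alpha,\beta,f,g$ are Lipschitz and bounded away from zero, and $C\in C^{2,1}_{\rm loc}(\mathbb R^{2d})$. For $\varepsilon\ge0$ and $\kappa\in[0,1]$, we consider
$$
\min_{k\ge0}\ \int\Big(Ck+\frac\varepsilon2k^2\Big)d\alpha\, d\beta+\frac1{2\kappa}\int\frac{(k_X-f)^2}{f}\,d\alpha+\frac1{2\kappa}\int\frac{(k_Y-g)^2}{g}\,d\beta ,\tag{1.1}
$$
where $k_X=\int k\,d\beta$ and $k_Y=\int k\,d\alpha$. For $\kappa=0$, the penalties stand for the constraints $k_X=f$, $k_Y=g$. With Lebesgue reference measures, $\kappa=1$ is the sparse model of [15] and $\kappa=0$ is that of [13]. The choice $\kappa=0$, $f=g=1$ gives the model of [7].

Write $(u\oplus v)(x,y)=u(x)+v(y)$. The optimality system for the potentials $z=(u,v)$ and the slack $s=u\oplus v-C$ is
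$$
k\ge0,\quad \varepsilon k\ge s\ \text{ with equality where }k>0,\quad k_X=f(1-\kappa u),\quad k_Y=g(1-\kappa v).\tag{1.2}
$$
For $\varepsilon>0$, it gives $k=s_+/\varepsilon$, and $z_\varepsilon$ denotes a bounded solution.

A discretization consists of finite measurable partitions of $X$ and $Y$ into cells of positive measure and diameter at most $h$. Let $Q$ denote cell averaging with respect to $\alpha$, $\beta$, or $\alpha\otimes\beta$. A *discrete solution* $z_{\varepsilon,h}$ is a cellwise constant solution of (1.2) with data $Qf,Qg,QC$. This is the scheme of [15]. For $\varepsilon=\kappa=0$, it is the Kantorovich linear program.

Our hypothesis concerns only the unregularized problem.

**Assumption (N).** There are $z_0=(u_0,v_0)$ with $u_0,v_0\in C^{2,1}_{\rm loc}(\mathbb R^d)$, a map $T\in C^{1,1}_{\rm loc}(\mathbb R^d;\mathbb R^d)$ that is bi-Lipschitz from $X$ onto $Y$, and $c>0$, such that:

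1. $C(x,y)-u_0(x)-v_0(y)\ge c|y-Tx|^2$ on $X\times Y$, with equality for $y=Tx$;
2. $1-\kappa u_0\ge c$ on $X$, $1-\kappa v_0\ge c$ on $Y$, and $T$ pushes $f(1-\kappa u_0)\alpha$ forward to $g(1-\kappa v_0)\beta$.

Thus $z_0$ solves the problem with $\varepsilon=0$, and $T$ is its transport map. For the balanced problem with quadratic cost, (N) holds on uniformly convex $C^{3,\gamma}$ domains with positive $C^{1,\gamma}$ densities; see [4, 7]. For other costs, [18] gives conditions for the required smoothness.

If $\kappa=0$, we fix the additive constant in every solution, including $z_0$, by $\int fu\,d\alpha=\int gv\,d\beta$. If $\kappa>0$, the two marginals in (1.2) have equal mass. In both cases, every continuum or discrete solution satisfies
$$
\int fu\,d\alpha-\int gv\,d\beta=\int fu_0\,d\alpha-\int gv_0\,d\beta.\tag{1.3}
$$

Throughout, $\ell=\varepsilon^{1/(d+2)}$. Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on the domains and on the norms and lower bounds above. They do not depend on $\varepsilon$, $\kappa$, or the partitions.

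### 1.2. Obstructions

The optimal plan turns out to occupy a band of width $\ell$, on which the slack has height $\ell^2$. This causes three difficulties.

(a) *The inverse estimate.* Cell averaging leaves a residual of size $h^2/\ell^2$. The maximum-norm inverse bound of [15] can only turn this into an error of the same size, and it is lost at $\kappa=0$. We need to gain a factor $\ell$.

(b) *The size of the error.* The true error $h^2/\ell$ can be much larger than the height $\ell^2$ of the slack. Linearization in the maximum norm is then unavailable.

(c) *The boundary.* Near $\partial X$, the regularized solution has no explicit profile. Its interface has to be controlled without one.

### 1.3. Main results and contributions

**Theorem 1.1.** *Assume (N). There are $\varepsilon_0,h_0>0$ such that the following statements hold for $0\le\varepsilon\le\varepsilon_0$, $0<h\le h_0$, and all solutions $z_\varepsilon$, $z_{\varepsilon,h}$.*

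(i) Regularization error. *For $\varepsilon>0$,*
$$\|z_\varepsilon-z_0\|_\infty\asymp\ell^2 .$$
*Each section $\{y:k(x,y)>0\}$ of the optimal plan lies within $O(\ell)$ of $Tx$ and contains a relative ball of $Y$ of radius $\gtrsim\ell$. The same holds for the sections in $x$.*

(ii) Uniform supercloseness.
$$\|z_{\varepsilon,h}-Qz_\varepsilon\|_\infty\lesssim\frac{h^2}{h+\ell}.$$

*Consequently,*
$$
\|z_{\varepsilon,h}-Qz_0\|_\infty\lesssim \ell^2+\frac{h^2}{h+\ell}.\tag{1.4}
$$

Up to $O(h^2)$, the left side of (1.4) is the error at the cell centroids. The right side equals $h$ for $\varepsilon=0$, and it is of order $h^{4/3}$ for $\ell\asymp h^{2/3}$. Neither order can be improved in general.

**Theorem 1.2.** *Let $X=Y=(0,1)$, $\alpha=\beta=f=g=1$, $\kappa=0$, and $C=(x-y)^2/2$. For all sufficiently small $\varepsilon\ge0$ and $h>0$, there are partitions into intervals of length at most $h$ on which every discrete solution satisfies*
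$$\|z_{\varepsilon,h}-Qz_0\|_\infty\gtrsim \ell^2+\frac{h^2}{h+\ell}\gtrsim h^{4/3}.$$

The most accurate regime is also cheap to compute in.

**Theorem 1.3.** *Assume (N). There is $c_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$, $h\le c_0\ell^{3/2}$, and $\mathrm{tol}\in(0,1)$. With sufficiently large parameters depending only on the data, Algorithm 8.1 returns $z$ with $\|z-z_{\varepsilon,h}\|_\infty\le\mathrm{tol}$ after*
$$O\big(\log^2(1/\varepsilon)+\log(1/\mathrm{tol})\big)$$
*linear solves. On the continuation level $\varepsilon'$, each solve involves only the product cells within distance $O(\varepsilon'^{1/(d+2)})$ of the graph of $T$.*

The proofs rest on three steps.

1. **A nonlinear stability estimate.** The residuals that occur are the two marginals of one measure near the graph of $T$. A De Giorgi iteration turns such a residual into an error that is smaller by the factor $\ell$ (Proposition 3.4). This resolves (a) and (b).
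2. **A symmetric comparison problem.** After transport by $T$, the cost is symmetric up to third order. The symmetrized problem is easy to bound and supplies the missing boundary profile (Section 5).
3. **An interface estimate that needs no extra hypothesis.** Once the plan is confined to the band, the slack is almost concave on each section (Lemma 6.1).

### 1.4. Relation to earlier work

For the balanced problem with quadratic cost on smooth uniformly convex domains, Theorem 1.1(i) is due to González-Sanz and Nutz [7]. They also obtain Hessian bounds, which we do not. Related regularity results for that cost appear in [5, 6, 10]. We take from [7] the observation that the antisymmetric part of the cost is of third order. There it is used after the support has been localized by a boundary regularity iteration. Here it yields the localization itself, which allows general costs, Lipschitz domains, and marginal penalties. Symmetric problems were estimated by Wiesel and Xu [19].

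For unregularized discretizations, errors in the optimal value are bounded in [1], and errors in maps and plans in [3, 12]. Berman [2] couples entropic regularization to the mesh on tori and spheres. We know of no earlier sharp joint estimate in $\varepsilon$ and $h$ for quadratic regularization. The residual decomposition in Section 6 is that of [15], and the use of sectional concavity follows [8, 15]. The truncation argument is the classical one of De Giorgi and Stampacchia [11], and Lemma 3.2 is a nonlocal Poincaré inequality in the spirit of [16].

Linear convergence of gradient methods at fixed $\varepsilon$ is proved in [8, 9]. The work bound in [15] is of order $\varepsilon^{-1}$ up to logarithms. Our algorithm uses continuation and truncation as in [17], and a standard argument based on quadratic growth [14].

### 1.5. Scope and organization

Assumption (N) excludes discontinuous maps and vanishing densities, and the constants are not explicit. We prove sharpness of the term $h^2/(h+\ell)$ only for $d=1$. Theorem 1.3 concerns a preconditioned iteration, not the undamped Newton method.

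Section 2 reduces the problem to the case $T=\mathrm{id}$. Section 3 proves the stability estimate, and Section 4 a first-order bound. Sections 5 and 6 prove the two parts of Theorem 1.1. Sections 7 and 8 prove Theorems 1.2 and 1.3.

## 2. Reduction to the diagonal

We identify $Y$ with $\Omega:=X$ through $T$. The density $\beta$ acquires the factor $|\det DT|$, which is Lipschitz and bounded below. Cell averages are unchanged, and cell diameters change by a bounded factor. We keep the notation $\beta,g,v,h$ and set
$$D(x,y)=C(x,Ty)-u_0(x)-v_0(Ty).$$
This function is locally $C^{1,1}$ on $\mathbb R^{2d}$. It is nonnegative on $\Omega^2$ and vanishes on the diagonal, so its gradient vanishes there as well. For points of $\Omega$ and $e=|x-x'|+|y-y'|$, we obtain
$$
D(x,y)\asymp|x-y|^2,\qquad |D(x,y)-D(x',y')|\lesssim(|x-y|+e)\,e.\tag{2.1}
$$

Expand $\eta\mapsto C(x,\eta)-v_0(\eta)$ to second order at $Tx$, and use $Ty-Tx=DT(x)(y-x)+O(|x-y|^2)$. This gives $D(x,y)=A(x)(y-x)\cdot(y-x)+O(|x-y|^3)$ with a Lipschitz matrix field $A$. Hence
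$$
|D(x,y)-D(y,x)|\lesssim|x-y|^3.\tag{2.2}
$$
Finally, $D(x,y)-D(x',y)$ equals $C(x,Ty)-C(x',Ty)$ up to a term independent of $y$. Therefore, on the convex hull of $\Omega$,
$$
\operatorname{Lip}\big(\nabla_y[D(x,\cdot)-D(x',\cdot)]\big)\lesssim|x-x'|,\tag{2.3}
$$
and likewise with the variables exchanged.

Let $\rho_X=f(1-\kappa u_0)$ and $\rho_Y=g(1-\kappa v_0)$. By (N), $\rho:=\rho_X\alpha=\rho_Y\beta$. For $\varepsilon>0$, the differences $(a,b)=z_\varepsilon-z_0$ satisfy $s=a\oplus b-D$ and
$$
k=s_+/\varepsilon,\quad k_X=\rho_X-\kappa fa,\quad k_Y=\rho_Y-\kappa gb,\quad\int fa\,d\alpha=\int gb\,d\beta.\tag{2.4}
$$
We call (2.4) a *reduced system* whenever $D$ satisfies (2.1), the coefficients $\alpha,\beta,f,g,\rho_X,\rho_Y$ are Lipschitz and bounded away from zero, and $\rho_X\alpha=\rho_Y\beta$.

Discrete solutions exist as multipliers of a feasible convex quadratic program. For them we put $(a,b)=z_{\varepsilon,h}-Qz_0$, so that $s=a\oplus b-QD$. Since $Q(\varphi\psi)-Q\varphi\,Q\psi=O(h^2)$ for Lipschitz $\varphi,\psi$, we have
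$$
\begin{gathered}
k_X=Q\rho_X-\kappa\,Qf\,(a+O(h^2)),\qquad k_Y=Q\rho_Y-\kappa\,Qg\,(b+O(h^2)),\\
\int Qf\,a\,d\alpha-\int Qg\,b\,d\beta=O(h^2).
\end{gathered}\tag{2.5}
$$

From now on, balls $B(x,r)$ are relative to $\Omega$. We use three standard properties of a bounded connected Lipschitz domain:

- $|B(x,r)|\asymp r^d$ for bounded $r$;
- any two points are joined in $\Omega$ by a path of length comparable to their distance;
- the Sobolev–Poincaré inequality holds from $W^{1,1}(\Omega)$ to $L^{d/(d-1)}(\Omega)$.

## 3. A maximum-norm stability estimate

In this section, $0<r\le1$, and constants may depend on the parameters $K,K'$.

### 3.1. Bands

A measurable set $\Sigma\subset\{|x-y|\le Kr\}$ is an *$(r,K)$-band* if every $x\in\Omega$ has a point $y_x$ with $B(x,r/K)\times B(y_x,r/K)\subset\Sigma$, and every $y\in\Omega$ has a point $x_y$ with $B(x_y,r/K)\times B(y,r/K)\subset\Sigma$. For example, $\{|x-y|<r\}$ is an $(r,2)$-band.

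The first lemma controls differences on an arbitrary thin set, such as the active interface, by differences on a band.

**Lemma 3.1.** *Let $\Sigma$ be an $(r,K)$-band. Let $\delta\ge0$ be a measure on $\{|x-y|\le K'r\}$ whose marginals have densities at most one. For $q\in\{1,2\}$ and bounded $\omega,\omega'$,*
$$\int|\omega(x)-\omega'(y)|^q\,d\delta\lesssim r^{-d}\int_\Sigma|\omega(x)-\omega'(y)|^q\,dx\,dy .$$

*Proof.* Let $e(x)$ and $e'(y)$ be the two marginals of $r^{-d}\mathbf 1_\Sigma|\omega(x)-\omega'(y)|^q$. If $|x-x'|<r/K$, averaging over $B(y_x,r/K)$ gives
$$|\omega(x)-\omega(x')|^q\lesssim e(x)+e(x').$$
The mean of $|\omega-\omega'(y)|^q$ over $B(x_y,r/3K)$ is $\lesssim e'(y)$.

Let $|x-y|\le K'r$. Join $x=x_0$ to $x_y=x_n$ by a bounded number of points of $\Omega$, with steps at most $r/3K$. Replace each $x_i$, $i\ge1$, by a point of $B(x_i,r/3K)$, apply the triangle inequality, and average over these points. We obtain
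$$|\omega(x)-\omega'(y)|^q\lesssim e(x)+e'(y)+r^{-d}\int_{B(x,O(r))}e .$$
Integration against $\delta$ proves the claim. ∎

We write
$$E_r(\omega,\omega')=r^{-d}\int_{|x-y|<r}|\omega(x)-\omega'(y)|\,dx\,dy .$$

**Lemma 3.2.** *Let $E=E_r(\omega,\omega')$. There is a constant $m$ with $\|\omega-m\|_{L^1}+\|\omega'-m\|_{L^1}\lesssim E/r$. If $\omega,\omega'\ge0$ and one of them vanishes on at least half of $\Omega$, then*
$$\int(\omega+\omega')\,dx\lesssim\Big(1+\frac{A^{1/d}}{r}\Big)E,\qquad A=|\{\omega>0\}|+|\{\omega'>0\}| .$$

*Proof.* Lemma 3.1, applied to a measure on the diagonal, gives $\|\omega-\omega'\|_{L^1}\lesssim E$. Let $\eta(x,\cdot)$ be $(r-|x-\cdot|)_+$, normalized to have integral one over $\Omega$, and put $\bar\omega(x)=\int\eta(x,y)\omega'(y)\,dy$. We have $\eta\lesssim r^{-d}$, $|\nabla_x\eta|\lesssim r^{-d-1}$, and $\int\nabla_x\eta\,dy=0$. Hence
$$\|\omega-\bar\omega\|_{L^1}\lesssim E,\qquad\|\nabla\bar\omega\|_{L^1}\lesssim E/r .$$
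For the mean $m$ of $\bar\omega$, the Sobolev–Poincaré inequality gives $\|\bar\omega-m\|_{L^{d/(d-1)}}\lesssim E/r$. This proves the first assertion.

For the second assertion, the first one implies $|m|\lesssim E/r$. Hölder's inequality then yields
$$\int\omega\le\int_{\{\omega>0\}}\bar\omega+O(E)\lesssim A^{1/d}E/r+E .$$
Finally, $\int\omega'\le\int\omega+O(E)$. ∎

### 3.2. The De Giorgi iteration

For bounded $w,w'$ and $t\in\mathbb R$, we set
$$\omega_t=(w-t)_+,\quad\omega'_t=(w'-t)_+,\quad A(t)=|\{w>t\}|+|\{w'>t\}|,\quad U(t)=\int(\omega_t+\omega'_t)\,dx .$$
The pair $(w,w')$ is *$(r,\theta)$-controlled* if, for all $t\ge K\theta/r$,
$$
E_r(\omega_t,\omega'_t)\le K\theta A(t),\tag{3.1}
$$
$$
\operatorname{ess\,sup}\max\{w,w'\}\le t+K\big(\theta+r^{-d}U(t)\big).\tag{3.2}
$$

**Lemma 3.3.** *Suppose that $(w,w')$ and $(-w',-w)$ are $(r,\theta)$-controlled. Suppose also that $|\int(F_Xw+F_Yw')\,dx|\le K\theta/r$ for some functions $K^{-1}\le F_X,F_Y\le K$. Then $\|w\|_\infty+\|w'\|_\infty\lesssim\theta/r$.*

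*Proof.* Let $m$ be a median of $w$ and $t_*=\max\{m,K\theta/r\}$. For $t\ge t_*$, Lemma 3.2 and (3.1) give
$$U\le N\theta A\,(1+A^{1/d}/r)$$
with $N\lesssim1$. In particular, $U(t_*)\lesssim\theta/r$.

As long as $U>2N\theta r^d$, we must have $A\ge r^d$, and hence $U\le2N(\theta/r)A^{1+1/d}$. Since $U'=-A$, this gives
$$-\big(U^{1/(d+1)}\big)'\gtrsim(r/\theta)^{d/(d+1)} .$$
Thus $U(t)\le2N\theta r^d$ for some $t\le t_*+O(\theta/r)$. By (3.2), $w,w'\le m_++O(\theta/r)$.

The same argument for $(-w',-w)$ gives $w,w'\ge-m_--O(\theta/r)$. If $m\ge0$, then $w,w'\ge-O(\theta/r)$ everywhere and $w\ge m$ on half of $\Omega$. The integral condition therefore forces $m\lesssim\theta/r$. The case $m<0$ is symmetric. ∎

### 3.3. Stability of the optimality system

For a measure $\pi$ on $\Omega^2$, let $\pi_X,\pi_Y$ denote the Lebesgue densities of its marginals.

**Proposition 3.4.** *Let $0<\ell\le1$, let $\bar s,w,w'$ be bounded, and suppose that $\bar s\ge\ell^2/K$ on an $(\ell,K)$-band $\Sigma$. Put*
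$$s=\bar s+w(x)-w'(y),\qquad\pi=\varepsilon^{-1}s_+\,\alpha\otimes\beta,\qquad\bar\pi=\varepsilon^{-1}\bar s_+\,\alpha\otimes\beta .$$
*Let $\delta$ be a signed measure on $\{|x-y|\le K\ell\}$ with $|\delta|_X,|\delta|_Y\le K\theta/\ell^2$, such that*
$$
(\pi-\bar\pi-\delta)_X=-\kappa F_X(w+\xi),\qquad(\pi-\bar\pi-\delta)_Y=\kappa F_Y(w'+\xi').\tag{3.3}
$$
*Assume that $K^{-1}\le F_X,F_Y\le K$, and that $|\xi|$, $|\xi'|$, and $|\int(F_Xw+F_Yw')\,dx|$ are at most $K\theta/\ell$. There is $c_*>0$, depending only on $K$ and the data, such that $\theta\le c_*\ell^2$ implies*
$$\|w\|_\infty+\|w'\|_\infty\lesssim\theta/\ell .$$

*Proof.* The hypotheses are invariant under exchanging $x$ with $y$ and $(w,w')$ with $(-w',-w)$. By Lemma 3.3, it suffices to show that $(w,w')$ is $(\ell,\theta)$-controlled, with a larger constant.

Let $t\ge K\theta/\ell$, and write $\Delta=w(x)-w'(y)$ and $\Delta_t=\omega_t(x)-\omega'_t(y)$. We test (3.3) with $\omega_t$ and $-\omega'_t$. The terms containing $\kappa$ are nonpositive, so Lemma 3.1 gives
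$$\int\Delta_t\,d(\pi-\bar\pi)\le\int|\Delta_t|\,d|\delta|\lesssim\frac{\theta}{\ell^{d+2}}\int_\Sigma|\Delta_t| .$$
We have $|\Delta_t|\le|\Delta|$, and $\Delta_t(s_+-\bar s_+)\ge0$ everywhere. On $\Sigma$, moreover, $|s_+-\bar s_+|\ge\min\{|\Delta|,\ell^2/K\}$. Since $\varepsilon=\ell^{d+2}$, there is $N\lesssim1$ with
$$\int_\Sigma|\Delta_t|\min\{|\Delta|,\ell^2/K\}\le N\theta\int_\Sigma|\Delta_t| .$$

Choose $c_*$ so that $2N\theta\le\ell^2/K$. Then the pairs with $|\Delta|\ge2N\theta$ contribute at most half of $\int_\Sigma|\Delta_t|$. On the remaining pairs, $|\Delta_t|\le2N\theta$, and $\Delta_t=0$ unless $w(x)>t$ or $w'(y)>t$. Hence
$$\int_\Sigma|\Delta_t|\lesssim\theta\ell^dA(t).$$
Another application of Lemma 3.1 gives (3.1).

We turn to (3.2). If $w(x)>t$, then $(\pi-\bar\pi)_X(x)\le K\theta/\ell^2$ by (3.3). We also have
$$s_+-\bar s_+\ge\big[(\bar s+w(x)-t)_+-\bar s_+\big]-\omega'_t(y).$$
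The bracket is nonnegative, and it equals $w(x)-t$ on the section of $\Sigma$, which has measure $\gtrsim\ell^d$. Integrating in $y$ gives $w(x)-t\lesssim\theta+\ell^{-d}U(t)$.

Next, suppose that $w'(y)=\max\{t,\operatorname{ess\,sup}w\}+\sigma$ with $\sigma>0$. Then $s\le\bar s-\sigma$ on this column, and (3.3) gives
$$\ell^{-2}\min\{\sigma,\ell^2/K\}\lesssim-(\pi-\bar\pi)_Y(y)\le K\theta/\ell^2 .$$
For small $c_*$, this forces $\sigma\lesssim\theta$. This proves (3.2). ∎

## 4. A first-order estimate

The next bound covers meshes that do not resolve the band, including the case $\varepsilon=0$.

**Proposition 4.1.** *Let $r=h+\ell\in(0,1]$. Every discrete solution satisfies $\|z_{\varepsilon,h}-Qz_0\|_\infty\lesssim r$. Every bounded solution of a reduced system satisfies $\|a\|_\infty+\|b\|_\infty\lesssim\ell$.*

*Proof.* We treat both cases together, with $h=0$ and $Q=\mathrm{id}$ in the second. Put $w=a$, $w'=-b$, and $\theta=r^2$. By symmetry, (2.5), and Lemma 3.3, it suffices to show that $(w,w')$ is $(r,\theta)$-controlled. Let $t$ be positive and larger than the $O(h^2)$ terms in (2.5).

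If $w(x)>t$, then $k_X(x)\lesssim1$. Since $w(x)-w'(y)\le QD+\varepsilon k$ and $\varepsilon\le r^{d+2}$, estimate (2.1) gives
$$
\int_{B(x,4r)}(w(x)-w'(y))_+\,dy\lesssim r^{d+2}.\tag{4.1}
$$
Averaging over this ball yields $w(x)-t\lesssim r^2+r^{-d}U(t)$.

Where $k>0$, we have $w(x)-w'(y)=QD+\varepsilon k\ge0$. If $w'(y)>t$, then $k_Y(y)>0$, and hence $w'(y)\le\operatorname{ess\,sup}w$. This proves (3.2).

For the same reason, $\int(\omega_t(x)-\omega'_t(y))k\,d\alpha\,d\beta\ge0$. We insert (2.5). The terms with $\kappa$ are nonpositive and the truncations are cellwise constant, so
$$
\int\rho\,(\omega_t-\omega'_t)\,dx\ge0.\tag{4.2}
$$

Let $\nu_x$ be the uniform probability density on $B(x,2r)$, and define
$$p(x,y)=\rho(x)\rho(y)\int\frac{\nu_x(\zeta)\,\nu_y(\zeta)}{\int\rho(y')\nu_{y'}(\zeta)\,dy'}\,d\zeta .$$
Both marginals of $p$ equal $\rho$, and
$$r^{-d}\mathbf 1_{\{|x-y|<r\}}\lesssim p\lesssim r^{-d}\mathbf 1_{\{|x-y|<4r\}}.$$
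By (4.2), the negative part of $\omega_t(x)-\omega'_t(y)$ has no larger integral against $p$ than the positive part. The positive part is at most $\mathbf 1_{\{w(x)>t\}}(w(x)-w'(y))_+$. Thus (4.1) gives $E_r(\omega_t,\omega'_t)\lesssim r^2A(t)$, which is (3.1). ∎

**Remark 4.2.** For $0<\varepsilon\le\varepsilon_0$, a bounded solution $z_\varepsilon$ exists. Indeed, (1.2) is the Euler–Lagrange system of the convex functional
$$\frac1{2\varepsilon}\int(u\oplus v-C)_+^2\,d\alpha\,d\beta+\int f\Big(\frac\kappa2u^2-u\Big)d\alpha+\int g\Big(\frac\kappa2v^2-v\Big)d\beta .$$
By Proposition 4.1 and the uniform convergence $QC\to C$, discrete solutions with $h\to0$ form a bounded minimizing sequence. Any weak limit point is a bounded minimizer.

## 5. The regularization error

We first derive the geometry of the plan from a bound on the potentials.

**Lemma 5.1.** *Let $(a,b)$ solve a reduced system with $|a|,|b|\le M$, where $M\ge\ell^2$ is sufficiently small. After modification on null sets,*
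$$
|a(x)-a(x')|\lesssim(\sqrt M+|x-x'|)\,|x-x'|,\tag{5.1}
$$
*and likewise for $b$. If $M\lesssim\ell^2$, then:*

1. *$s\lesssim\ell^2$, and $s(x,y)\ge-\ell^2$ implies $|x-y|\lesssim\ell$;*
2. *$|s(x,y)-s(x',y')|\lesssim\ell e$ whenever $e=|x-x'|+|y-y'|$ and $|x-y|$ are $O(\ell)$;*
3. *$s\gtrsim\ell^2$ on an $(\ell,K)$-band with $K\lesssim1$.*

*Proof.* For small $M$, we have $k_X\asymp1$. The section $S_x=\{y:s(x,y)>0\}$ lies in $B(x,O(\sqrt M))$. Since $s\le2M$, it has measure $\gtrsim\varepsilon/M$.

Let $a(x)\ge a(x')$, and put
$$\tau=a(x)-a(x')-\sup_{y\in S_{x'}}|D(x,y)-D(x',y)| .$$
Then $s(x,\cdot)\ge s(x',\cdot)+\tau$ on $S_{x'}$, so
$$\tau\,\beta(S_{x'})\le\varepsilon\big(k_X(x)-k_X(x')\big)\lesssim\varepsilon|x-x'| .$$
The last step uses (2.4) and $a(x)\ge a(x')$. Hence $\tau\lesssim M|x-x'|$, and (2.1) gives (5.1). For the Lipschitz representatives, the equations hold at every point.

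Now let $M\lesssim\ell^2$. Statements 1 and 2 follow from (2.1) and (5.1). Since $\int s_+\,d\beta\asymp\ell^{d+2}$ and $|S_x|\lesssim\ell^d$, every $x$ has a point $y_x$ with $s(x,y_x)\gtrsim\ell^2$. By statement 2, this bound persists on a product of balls of radius $\gtrsim\ell$. The same holds for columns, which proves statement 3. ∎

We now symmetrize the problem. Put
$$D^{\rm s}(x,y)=\tfrac12\big(D(x,y)+D(y,x)\big),\qquad\lambda=\sqrt{\alpha\beta}.$$

**Lemma 5.2.** *For small $\ell$, there is $\bar a$ with $\|\bar a\|_\infty\lesssim\ell^2$ such that both marginals of*
$$\pi^{\rm s}=\varepsilon^{-1}(\bar a\oplus\bar a-D^{\rm s})_+\,\lambda\otimes\lambda$$
*equal $\rho-\lambda\bar a$. The slack $\bar a\oplus\bar a-D^{\rm s}$ satisfies statements 1–3 of Lemma 5.1.*

*Proof.* The functional
$$\frac1{2\varepsilon}\int(a\oplus b-D^{\rm s})_+^2\,d\lambda\,d\lambda+\frac12\int\Big[\Big(a-\frac\rho\lambda\Big)^2+\Big(b-\frac\rho\lambda\Big)^2\Big]d\lambda$$
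is strongly convex on $L^2\times L^2$ and symmetric. Its minimizer therefore has the form $(\bar a,\bar a)$. It solves the reduced system with cost $D^{\rm s}$, reference measures $\lambda$, $f=g=\kappa=1$, and $\rho_X=\rho_Y=\rho/\lambda$. The equation $\bar a=\rho/\lambda-k_X$ bounds $\bar a$ from above. Then $k$ is bounded, and so is $\bar a$.

By Proposition 4.1, $M:=\|\bar a\|_\infty\lesssim\ell$. Suppose that $M\ge\ell^2$. Every section is nonempty, so $\bar a\ge-\sup\bar a$ and $M=\sup\bar a$. Choose $x$ with $\bar a(x)\ge3M/4$. By (5.1) and (2.1), the slack in the row of $x$ is $\gtrsim M$ on a ball of radius $\gtrsim\sqrt M$. The row equation gives $M^{1+d/2}\lesssim\varepsilon$, that is, $M\lesssim\ell^2$. ∎

*Proof of Theorem 1.1(i).* Let $(a,b)=z_\varepsilon-z_0$. We apply Proposition 3.4 with
$$\bar s=\bar a\oplus\bar a-D,\qquad w=a-\bar a,\qquad w'=\bar a-b,\qquad\theta=\ell^3 .$$
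Then $\pi$ is the optimal plan. By (2.2), $\bar s$ differs from the symmetric slack by $O(\ell^3)$ wherever $|x-y|\lesssim\ell$. For small $\ell$, it follows that $\bar s\gtrsim\ell^2$ on a band.

Both $\bar\pi$ and $\pi^{\rm s}$ are concentrated on $\{|x-y|\lesssim\ell\}$. On this set, $\alpha(x)\beta(y)-\lambda(x)\lambda(y)=O(\ell)$. Thus their densities differ by $O(\ell^3/\varepsilon)$.

Let $\delta$ be the sum of $\pi^{\rm s}-\bar\pi$ and the signed measure on the diagonal with marginal $\lambda\bar a$. Then
$$|\delta|_X,\ |\delta|_Y\lesssim\ell^{d+3}/\varepsilon+\ell^2\lesssim\theta/\ell^2 .$$
Both marginals of $\bar\pi+\delta$ equal $\rho$. Hence (2.4) gives (3.3) with $F_X=f\alpha$, $F_Y=g\beta$, $\xi=\bar a$, and $\xi'=-\bar a$. It also gives $\int(F_Xw+F_Yw')\,dx=O(\ell^2)$.

For small $\ell$, we have $\theta\le c_*\ell^2$. Proposition 3.4 yields $|w|,|w'|\lesssim\ell^2$, and therefore $|a|,|b|\lesssim\ell^2$. Lemma 5.1 now gives the statements on the sections. It also gives the lower bound, since $\sup(a\oplus b)\ge\sup s\gtrsim\ell^2$. ∎

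## 6. The active interface and supercloseness

In this section, $s=a\oplus b-D$ and $k=s_+/\varepsilon$ belong to the continuum solution $z_\varepsilon$, and $\ell$ is small.

**Lemma 6.1.** *For $0<t\le\ell^2$ and every $x\in\Omega$,*
$$|\{y:|s(x,y)|\le t\}|\lesssim t\,\ell^{d-2}.$$
*The same holds with the variables exchanged.*

*Proof.* Choose $y_0$ with $s(x,y_0)\gtrsim\ell^2$. Let $y_1$ and $y_\tau=(1-\tau)y_1+\tau y_0$, with $0<\tau<1$, be two points of the set in question. By Lemma 5.1, all three points lie within $O(\ell)$ of $x$. For $x'\in\Omega$, define the concavity defect
$$\sigma(x')=(1-\tau)s(x',y_1)+\tau s(x',y_0)-s(x',y_\tau).$$

The potentials cancel in $\sigma(x')-\sigma(x)$. On the section $S=\{x':s(x',y_\tau)>0\}$, we have $|x'-x|\lesssim\ell$, so (2.3) gives $\sigma(x')=\sigma(x)+O(\tau\ell^3)$ there. Integrating over $S$ and using the column equations, we obtain
$$\big(\sigma(x)-O(\tau\ell^3)\big)\,\alpha(S)\le\varepsilon\big[(1-\tau)k_Y(y_1)+\tau k_Y(y_0)-k_Y(y_\tau)\big]\lesssim\varepsilon\tau\ell .$$
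The last step holds because $k_Y=\rho_Y-\kappa gb$ is uniformly Lipschitz. Since $\alpha(S)\gtrsim\ell^d$, we conclude that $\sigma(x)\lesssim\tau\ell^3$. Hence
$$t\ge s(x,y_\tau)\ge-t+\tau\big(s(x,y_0)-O(\ell^3)\big),$$
and so $\tau\lesssim t/\ell^2$.

Thus each ray from $y_0$ meets the set in a subset of diameter $O(t/\ell)$, located within $O(\ell)$ of $y_0$. Integration in polar coordinates finishes the proof. ∎

*Proof of Theorem 1.1(ii).* Let $c_1>0$ be a small constant. If $h\ge c_1\ell$, then Proposition 4.1 and part (i) give the bound $O(h)$, as required.

Suppose that $h<c_1\ell$. We apply Proposition 3.4 with
$$\bar s=Qs,\qquad(w,-w')=z_{\varepsilon,h}-Qz_\varepsilon,\qquad\theta=h^2 .$$
Then $\pi$ is the discrete plan. By Lemma 5.1, $\bar s=s+O(h\ell)$ on $\{|x-y|\lesssim\ell\}$. For small $c_1$, it follows that $\bar s\gtrsim\ell^2$ on a band. Put
$$\delta=\varepsilon^{-1}\big(Q(s_+)-(Qs)_+\big)\,\alpha\otimes\beta .$$

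This measure vanishes on every product cell on which $s$ has one sign. Each other cell lies in $\{|x-y|\lesssim\ell\}$. On such a cell, $|s|\lesssim h\ell$, and the density of $\delta$ is $O(h\ell/\varepsilon)$. Lemma 6.1 therefore gives
$$|\delta|_X,\ |\delta|_Y\lesssim\frac{h\ell}{\varepsilon}\cdot h\ell\cdot\ell^{d-2}=\frac{\theta}{\ell^2}.$$

Moreover, $\bar\pi+\delta=Qk\,\alpha\otimes\beta$. Since $z_\varepsilon=(u_\varepsilon,v_\varepsilon)$ is uniformly Lipschitz, the first marginal of this measure is
$$\alpha\,Q\big(f(1-\kappa u_\varepsilon)\big)=\alpha\,Qf\,\big(1-\kappa Qu_\varepsilon+O(\kappa h^2)\big),$$
and the second is analogous. Thus (3.3) holds with $F_X=\alpha\,Qf$, $F_Y=\beta\,Qg$, and $\xi,\xi'=O(h^2)$. By (1.3), $\int(F_Xw+F_Yw')\,dx=O(h^2)$.

If $c_1^2\le c_*$, Proposition 3.4 gives the bound $O(h^2/\ell)$. ∎

## 7. Sharpness

We use the data of Theorem 1.2, for which $z_0=0$ and $T=\mathrm{id}$. The partitions are the traces on $(0,1)$ of the grids $h\mathbb Z$ and $\sigma+h\mathbb Z$, whose cell midpoints we denote by $x_i$ and $y_j$.

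On the whole line, we look for solutions of the discrete system (1.2) of the form $\bar u_i=A-px_i$, $\bar v_j=A+py_j$. Their slack depends only on the displacement $t=y_j-x_i\in\sigma+h\mathbb Z$:
$$\bar s(t)=2A+pt-\frac{t^2}2-\frac{h^2}{12}.$$

**Lemma 7.1.** *Consider such a solution with small $h$ and small $p\ne0$. Suppose that its plan $\bar k$ is concentrated on $\{|x-y|\le1/10\}$, is invariant under translation by $(h,h)$, charges at least two consecutive displacements, and has mean displacement zero. Then every discrete solution $z$ on $(0,1)$ satisfies $\|z\|_\infty+|A|\ge|p|/20$.*

*Proof.* Suppose not. Then the plan $k$ of $z$ is also concentrated on $\{|x-y|\le1/10\}$. The functions $w=u-\bar u$ and $w'=\bar v-v$ satisfy $|w/p-x|<1/10$ and $|w'/p-y|<1/10$.

Let $\varphi$ and $\varphi'$ be the indicators of $\{w/p>1/2\}$ and $\{w'/p>1/2\}$, extended by $0$ on the left and by $1$ on the right. Outside $[2/5,3/5]$, both agree with $H=\mathbf 1_{(1/2,\infty)}$.

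Both plans have zero net flux through $1/2$, that is, $H(x)-H(y)$ has integral zero against them. For $k$, this holds because its marginals agree. For $\bar k$, the flux through a point does not depend on the point, and its average over a period is the mean displacement. Since all marginals equal one on $(0,1)$, we obtain
$$\int\big(\varphi(x)-\varphi'(y)\big)(k-\bar k)\,dx\,dy=0 .$$

The integrand is supported on interior cells. There $s-\bar s=w(x)-w'(y)$, and (1.2) gives $(k-\bar k)(s-\bar s)\ge0$. So the integrand has the sign of $p$ and must vanish.

The cells with $\bar k>0$ connect all rows and columns. On one of them, therefore, $\varphi(x)\ne\varphi'(y)$, and hence $s\ne\bar s$. On this cell $k=\bar k>0$, which gives $s=\varepsilon k=\bar s$. This is a contradiction. ∎

*Proof of Theorem 1.2.* We distinguish two cases.

*Case 1: $\varepsilon\le h^3/4$.* Take $\sigma=h/4$ and $p=-h/4+\varepsilon/(2h^2)$. Choose $A=O(h^2)$ with $\bar s(h/4)=3\varepsilon/(4h)$. Then $\bar s(-3h/4)=\varepsilon/(4h)$. The second differences of $\bar s$ equal $-h^2$, so $\bar s<0$ at all other displacements.

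The plan with $\bar k(h/4)=3/(4h)$ and $\bar k(-3h/4)=1/(4h)$ therefore solves (1.2), and its mean displacement is zero. Since $|p|\ge h/8$, Lemma 7.1 gives $\|z_{\varepsilon,h}\|_\infty\gtrsim h$. This is the claim in this case.

*Case 2: $\varepsilon>h^3/4$.* For integers $L\ge2$, define $h_L$ by $h_L^3L(L+1)(2L+1)=24\varepsilon$. The smallest $L$ with $h_L\le h$ satisfies $h_L\asymp h$, so we may assume $h=h_L\asymp\ell/L$. Put
$$R=\frac{(2L+1)h}4,\qquad p=\frac{3h}{4(2L+1)}\asymp\frac{h^2}\ell,\qquad\sigma=p+R .$$
Choose $A=O(\ell^2)$ so that $\bar s(t)=(R^2-(t-p)^2)/2$. At $t=\sigma-jh$, the slack equals $h^2j(2L+1-2j)/4$, which is positive exactly for $1\le j\le L$. We have
$$\sum_{j=1}^Lj(2L+1-2j)=\frac{L(L+1)(2L+1)}6,\qquad\sum_{j=1}^Lj^2(2L+1-2j)=\frac{L(L+1)(L^2+L+1)}6 .$$
Hence $\bar k=\bar s_+/\varepsilon$ has marginals equal to one. Its mean displacement is
$$p+R-h\,\frac{L^2+L+1}{2L+1}=0 .$$

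Let $\eta=\|z_{\varepsilon,h}\|_\infty$. Lemma 7.1 gives $\eta+O(\ell^2)\gtrsim h^2/\ell$. The row equation and Jensen's inequality give
$$\varepsilon\le\int(2\eta-QC)_+\,dy\lesssim\eta^{3/2},$$
so $\eta\gtrsim\ell^2$. Together, $\eta\gtrsim\ell^2+h^2/\ell$.

Finally, $\max\{\ell^2,h^2/(h+\ell)\}\gtrsim h^{4/3}$ for every $\ell\ge0$ and $h\le1$. ∎

## 8. A solver with uniform work bounds

By (1.4), the discrete solutions for $\varepsilon$ and $2\varepsilon$ differ by $O(\ell^2)$ when $h\le\ell^{3/2}$. This difference is of the size of the slack, so each continuation level locates the band of the next one.

Consider a level with parameter $\varepsilon'$ and length $\ell'=\varepsilon'^{1/(d+2)}$. For a set $B$ of product cells and a parameter $\Lambda\ge1$, put $\phi(s)=\frac12s_+^2+\frac12(s+4\Lambda\ell'^2)_-^2$ and
$$\mathcal G(u,v)=\frac1{\varepsilon'}\int_B\phi(u\oplus v-QC)\,d\alpha\,d\beta+\int f\Big(\frac\kappa2u^2-u\Big)d\alpha+\int g\Big(\frac\kappa2v^2-v\Big)d\beta,$$
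$$P(e)=\frac1{\varepsilon'}\int_B(e_u\oplus e_v)^2\,d\alpha\,d\beta+\kappa\int fe_u^2\,d\alpha+\kappa\int ge_v^2\,d\beta .$$
After a change of sign in $e_v$, the matrix of $P$ is the Laplacian of the bipartite graph $B$ plus a nonnegative diagonal.

**Algorithm 8.1.** Fix $\Lambda,N\ge1$ and set $z=0$. Run through the levels $\varepsilon'=2^n\varepsilon\le\varepsilon_0$, $n\ge0$, in decreasing order.

1. Let $B$ consist of the cells on which the slack of $z$ is at least $-2\Lambda\ell'^2$.
2. Repeat $\lceil N\log(1/\varepsilon)\rceil$ times: replace $z$ by $z+e$, where the cellwise constant $e$ minimizes $\mathcal G'(z)e+\frac12P(e)$. On the last level, use $\lceil N\log(1/(\varepsilon\,\mathrm{tol}))\rceil$ repetitions.
3. Add a constant pair $(t,-t)$ so that (1.3) holds. Solve the scalar row equations, restricted to $B$, for $u$. Then solve the restricted column equations for $v$.

*Proof of Theorem 1.3.* We may assume $\varepsilon_0\le1/2$. Fix a level and let $z^*=z_{\varepsilon',h}$, with slack $s^*$. We claim that if the incoming $z$ satisfies $\|z-z^*\|_\infty\le\Lambda\ell'^2$, then the outgoing one satisfies $\|z-z^*\|_\infty\le\ell'^2$.

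For large $\Lambda$, the hypothesis of the claim holds on the first level, because $\ell'\gtrsim1$ there. On later levels, it follows from the claim and (1.4). We fix such a $\Lambda$ and let constants depend on it.

*The band.* The set $B$ contains $\{s^*>0\}$, and $s^*\ge-4\Lambda\ell'^2$ on $B$. Hence $\mathcal G'(z^*)=0$. By (1.4) and (2.1), $B\subset\{|x-y|\lesssim\ell'\}$ and $s^*\lesssim\ell'^2$. For small $c_0$, Theorem 1.1(ii) and Lemma 5.1 show that $s^*\asymp\ell'^2$ on a band $\Sigma\subset B$.

*Quadratic growth.* If $s\asymp\ell'^2$, then
$$\phi(s+\Delta)-\phi(s)-\phi'(s)\Delta\gtrsim\Delta^2\qquad\text{for all }\Delta\in\mathbb R.$$
Indeed, the first term of $\phi$ gives this for $\Delta\ge-2(s+4\Lambda\ell'^2)$, and the second term gives it otherwise. We integrate over $\Sigma$ and apply Lemma 3.1 with $q=2$. This yields
$$\mathcal G(z^*+e)-\mathcal G(z^*)\ge\mu P(e)$$
with $\mu\in(0,1/2]$ independent of $\varepsilon'$, $\kappa$, and the mesh. In particular, $P$ can degenerate only in the direction $(1,-1)$ and only for $\kappa=0$. In that case, $\mathcal G$ is constant in this direction, so step 2 is well defined.

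*Contraction.* Since $\phi''\le1$, we have $\mathcal G(z+e)\le\mathcal G(z)+\mathcal G'(z)e+\frac12P(e)$. Compare the minimizing $e$ with $\mu(z^*-z)$, and use convexity and quadratic growth. We find that each repetition in step 2 reduces $\mathcal G(z)-\mathcal G(z^*)$ by the factor $1-\mu/2$. Initially, this gap is at most $\frac12P(z-z^*)\lesssim1$. After $n$ repetitions, the error $e=z-z^*$ thus satisfies $P(e)\lesssim(1-\mu/2)^n$.

*Return to the maximum norm.* Lemma 3.1 gives $E_{\ell'}(e_u,-e_v)\lesssim\ell'\sqrt{P(e)}$. After the shift in step 3, Lemma 3.2 and (1.3) give
$$\|e_u\|_{L^1}+\|e_v\|_{L^1}\lesssim(1-\mu/2)^{n/2}.$$
The row equation in cell $i$ reads
$$\int_{B_i}(u_i+v-QC)_+\,d\beta-\varepsilon'\,Qf\,(1-\kappa u_i)=0,$$
where $B_i$ is the section of $B$. Its left side is nondecreasing in $u_i$, and it changes by $O(\|e_v\|_{L^1})$ when $v$ is replaced by $v^*$. For $v=v^*$, the band $\Sigma$ gives it a slope $\gtrsim\ell'^d$ within a distance $\gtrsim\ell'^2$ of the root $u_i^*$. Hence the new $u$ has error
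$$O\big(\ell'^{-d}(1-\mu/2)^{n/2}\big),$$
provided that this is a small multiple of $\ell'^2$. By monotonicity, the error of the new $v$ is no larger.

For large $N$, this proves the claim, and it gives an error at most $\mathrm{tol}$ on the last level. There are $O(\log(1/\varepsilon))$ levels, which gives the stated count. ∎

The proof is unchanged if step 2 also tries a semismooth Newton step and keeps the candidate with the smaller value of $\mathcal G$. The preconditioned step can thus serve as the safeguard in a globalized Newton method of the kind studied in [15].

## 9. Conclusions

When the unregularized solution is smooth and nondegenerate, the piecewise-constant scheme for quadratically regularized transport has maximum-norm error $O(\ell^2+h^2/(h+\ell))$. This holds for general costs, on arbitrary partitions, and uniformly down to the balanced problem and to $\varepsilon=0$. The interface condition needed at fixed $\varepsilon$ is automatic for small $\varepsilon$. The choice $\varepsilon\asymp h^{2(d+2)/3}$ raises the order from $1$ to $4/3$, at the cost of polylogarithmically many sparse linear solves.

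For $d\ge2$, the curvature of the interface may produce further cancellation in the residual. The best order in those dimensions remains open, as does the case of vanishing densities.
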